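\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\Pb{{\mathbf P}}
\def\Eb{{\mathbf E}}
\def\Ec{{\mathcal E}}
\def\Nc{{\mathcal N}}
\def\xb{{\mathbf x}}
\def\yb{{\mathbf y}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\mmse}{mmse}

\title[Never lost for long]{Never lost for long: the Wonham filter of a random walk in the weak signal regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
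A random walk on $\Z$ with diffusivity $\sigma^2$ is observed through one noisy sensor per site, at signal-to-noise ratio $\gamma$. Its posterior law is the planted directed polymer. We prove the prediction of Kim and Lamacraft that the error of the optimal filter stays bounded in time for every $\gamma>0$.

We then solve the weak signal regime. Seen from the true position and rescaled, the long-time posterior converges to the density proportional to $e^{B(x)-|x|/2}$, where $B$ is a two-sided Brownian motion. The mean square error is asymptotic to $16\zeta(3)\sigma^4/\gamma^2$ for the filter and to $4\zeta(3)\sigma^4/\gamma^2$ for the smoother.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\xb=(\xb_t\,;\,t\ge0)$ be a centred random walk on $\Z$, started from $0$, with variance $\sigma^2$ per unit time. The walk is hidden. Each site $k$ carries a sensor whose output is
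\begin{equation}\label{eq:obs}
d\yb_t(k)=\sqrt\gamma\,\one_{\{\xb_t=k\}}\,dt+dW_t(k),
\end{equation}
where the $W(k)$ are independent Brownian motions, independent of $\xb$. An observer who accepts a delay $\delta\ge0$ computes
\begin{equation}\label{eq:pi}
\pi^\delta_t(k):=\P\big(\xb_t=k\,\big|\,(\yb_s)_{s\le t+\delta}\big).
\end{equation}
This is the Wonham filter \cite{Won} when $\delta=0$, and the fixed-lag smoother when $\delta>0$. The smallest mean square error with which $\xb_t$ can be estimated is
\[
\mmse(\gamma,t,\delta):=\E\Var(\pi^\delta_t).
\]
Without sensors the error grows like $\sigma^2t$. We ask whether very poor sensors stop this growth, and at what level. Distinct positions produce orthogonal signals, so the problem cannot be linearised into a Kalman filter.

\medskip
{\bf A motivating example.} A faint fluorescent molecule diffuses along a filament and is filmed. It adds $\sqrt\gamma$ to the pixel it occupies, and every pixel of every frame has Gaussian noise of variance one. For small $\gamma$ the molecule is invisible on each frame. Averaging frames does not reveal it either, because it moves. The evidence has to be summed along all possible trajectories, which is the computation of a directed polymer partition function.

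\subsection{Informal statement of the result}

\begin{itemize}
\item There is no phase transition. For every $\gamma>0$ the error has exponential tails, uniformly in time.
\item For small $\gamma$ and long times, the filter seen from the true position has, on the scale $\sigma^2/\gamma$, the random shape
\begin{equation}\label{eq:rho}
\rho(x):=\frac{e^{B(x)-|x|/2}}{\int_\R e^{B(y)-|y|/2}\,dy},
\end{equation}
where $B$ is a two-sided standard Brownian motion. Its mean square error is asymptotic to $16\zeta(3)\sigma^4/\gamma^2$.
\item A delay much longer than $\sigma^2/\gamma^2$ turns this shape into $2\rho(2x)$ and divides the mean square error by four.
\end{itemize}

The shape can be understood as follows. In the limit, the logarithm of the unnormalised filter solves the KPZ equation driven by the observations. When these are pure noise, the equation preserves Brownian motion with any constant drift. A particle at $x$ biases the law of the observations by the value of the unnormalised filter at $x$. By the Cameron--Martin formula, such a bias makes the drift drop by one at $x$. The symmetric choice is a drop from $\frac12$ to $-\frac12$.

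\subsection{Literature review}

For a finite ergodic chain, a weak signal leaves the filter close to the invariant law, and one can expand around that law \cite{Chi}. A walk on $\Z$ has no invariant law to expand around.

The model \eqref{eq:obs} was studied in continuous time by Jin and Martin \cite{JM}. They related it to the KPZ equation and pointed out that its stationary law on a ring was unknown beyond two sites. Kim and Lamacraft \cite{KL} studied it in discrete time under the name \emph{planted directed polymer}, allowing the observer to assume a wrong signal strength. They observed a wedge in the logarithm of the posterior. From simulations and a scaling argument, they predicted that the error is bounded in time for every positive signal. Their estimate \cite[Eq.~(39)]{KL}, specialised to the optimal observer, would give a root mean square error of order $\gamma^{-4/3}$. We shall see that the order is $\gamma^{-1}$.

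Two recent physics preprints continue this study. Gerbino, Giachetti, Le Doussal and De Luca \cite{GGLD} treat dimension one through the polymer representation, with Gaussian and log-gamma weights. McCulloch and Nahum \cite{MN} treat dimensions two and three. We have seen these preprints only in part, and our formulas for the continuum model may overlap with those of \cite{GGLD}. To our knowledge, neither the uniform bound nor the weak signal asymptotics of the error had been proved for the Gaussian lattice model, for which no exact solution is known.

For the ordinary polymer in dimension one, the endpoint is known to have atoms of macroscopic mass \cite{CSY}. This does not bound its variance. Convergence to the stochastic heat equation on a finite time window is due to Alberts, Khanin and Quastel \cite{AKQ}; see also \cite{CSZ}. The long-time and weak-disorder limits were exchanged for the free energy by Nakashima \cite{Nak}. Wedges with Brownian fluctuations also arise when KPZ models are conditioned on a high value \cite{GH,LZ}.

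Finally, $\rho$ is a classical object in statistics. It is the limiting posterior in change-point estimation \cite{IH}, and its mean variance $16\zeta(3)$ was computed by Rubin and Song \cite{RS}. Our theorem thus says that a long film of a moving particle is asymptotically as informative about the present position as one change-point experiment.

\section{Statement of the problem and Main Theorem}

\subsection{The model}

Let $S$ be a random walk on $\Z$ with $S_0=0$ and bounded centred steps of variance $\sigma^2>0$. We assume that the differences of the possible steps generate $\Z$. Set $\xb_t=S_{N_t}$, with one of two clocks.
\begin{itemize}
\item \emph{Discrete time:} $N_t=\lceil t\rceil$. At integer times the frames $\yb_n-\yb_{n-1}$ are sufficient statistics. Steps $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$ give the model of \cite{KL}.
\item \emph{Continuous time:} $N$ is an independent Poisson process of rate one. The same steps give the model of \cite{JM} on $\Z$, up to a change of time unit.
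\end{itemize}

\subsection{Scales and the question}

Put
\[
\eps:=\gamma/\sigma^2,\qquad \tau:=\sigma^2/\gamma^2,\qquad
f^\delta_t(x):=\eps^{-1}\pi^\delta_t\big(\xb_t+\lfloor x/\eps\rfloor\big),\quad x\in\R .
\]
Thus $f^\delta_t$ is the posterior, seen from the true position and rescaled into a random probability density.

\begin{question}
Is $\mmse(\gamma,t,\delta)$ bounded in $t$ for every $\gamma>0$? If so, how do the error and the posterior behave as $\gamma\to0$, and how much does a delay help?
\end{question}

\subsection{Main Theorem}

Let $U$ be the solution of the stochastic heat equation $\partial_\ell U=\frac12\partial_x^2U+U\xi$ with $U_0\equiv1$. Here $\xi$ is a space-time white noise independent of $B$.

\begin{thm}[Main Theorem]\label{thm:main}
For every $\gamma_0>0$ there are $c,C>0$, depending only on $\gamma_0$ and on the law of the steps, such that for $0<\gamma\le\gamma_0$, $0\le s\le t$ and $\delta\ge0$,
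\begin{align}
\E\sum_k\pi^\delta_t(k)\,e^{c\gamma|k-\xb_t|}&\le C,\label{eq:tails}\\
\E\sum_k\big|\pi^0_t(k)-\P\big(\xb_t=k\,|\,\xb_s,(\yb_u)_{u\le t}\big)\big|&\le Ce^{-c\gamma^2(t-s)}.\label{eq:memory}
\end{align}
Moreover, let $\gamma\to0$ and $t/\tau\to\infty$, at any relative speed. The following convergences of densities hold in law in $L^1(\R)$.
\begin{itemize}
\item (Filtering) If $\delta=0$, then
\[
f^\delta_t\to\rho\qquad\text{and}\qquad\eps^2\mmse(\gamma,t,\delta)\to16\zeta(3).
\]
\item (Smoothing) If $\delta/\tau\to\infty$, then
\[
f^\delta_t\to2\rho(2\,\cdot)\qquad\text{and}\qquad\eps^2\mmse(\gamma,t,\delta)\to4\zeta(3).
\]
\item (Crossover) If $\delta=\ell\tau$ with $\ell>0$ fixed, then
\[
\eps^2\mmse(\gamma,t,\delta)\to M(\ell):=\frac12\,\E\left[U_\ell(0)\,\frac{\int x^2\rho(x)U_\ell(x)\,dx}{\int\rho(x)U_\ell(x)\,dx}\right].
\]
\end{itemize}
\end{thm}

\begin{proof}[Plan of the proof]
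Section~\ref{sec:bayes} expresses the posterior through a random kernel, which converges on finite time windows to that of the stochastic heat equation. Section~\ref{sec:window} shows that two independent samples from the posterior meet within a time of order $\tau$. This proves \eqref{eq:tails} and \eqref{eq:memory}, and reduces the long-time problem to a finite window. Section~\ref{sec:stationary} shows that $\rho$ is stationary and attracting for the continuum filter. Section~\ref{sec:proof} combines these facts.
\end{proof}

A \emph{replica} $\xb'$ is a path drawn from the posterior given $(\yb_s)_{s\le t}$, conditionally independently of $\xb$. The order parameter of \cite{KL} is the overlap $O_\gamma(t):=t^{-1}\int_0^t\P(\xb_s=\xb'_s)\,ds$. Let also $D_\gamma(t)$ be the relative entropy of the law of $(\yb_s)_{s\le t}$ with respect to pure noise.

\begin{corollary}\label{cor:overlap}
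As $\gamma\to0$ and $t/\tau\to\infty$,
\[
O_\gamma(t)\sim\frac{\gamma}{3\sigma^2},\qquad D_\gamma(t)\sim\frac{\gamma^2t}{12\sigma^2}.
\]
\end{corollary}

The error also remains bounded for an observer who underestimates the signal.

\begin{proposition}\label{prop:mismatch}
In discrete time, suppose that the data follow \eqref{eq:obs} with an amplitude $\alpha\ge\sqrt\gamma$ in place of $\sqrt\gamma$. Let $\xb'$ be drawn from the posterior computed with the amplitude $\sqrt\gamma>0$ from the first $t$ frames. Then $\sup_{t\in\mathbb N}\E(\xb_t-\xb'_t)^2<\infty$. In particular $\E(\xb'_t)^2\sim\sigma^2t$.
\end{proposition}

\subsection{Further remarks}

{\bf On the order of limits:} Revealing $\xb_1$ can only reduce the error, so $\mmse(\gamma,t,\delta)$ is nondecreasing along integer $t$. By \eqref{eq:tails} it has a finite limit, and the asymptotics above apply to that limit. For the walk of \cite{KL}, the long-time root mean square distance between $\xb_t$ and a sample from the filter is therefore asymptotic to $\sqrt{8\zeta(3)}/\gamma$.

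\medskip
{\bf On the crossover:} The error is nonincreasing in $\delta$, and hence so is $M$. A diagonal argument and the smoothing limit give $M(\ell)\to4\zeta(3)$ as $\ell\to\infty$.

\medskip
{\bf On what is not proved:} The phase diagram conjectured in \cite{KL} also covers observers who overestimate the signal. We do not settle that part. Nor do we give a formula for the stationary law at a fixed $\gamma$.

\medskip
{\bf Notations:} The $L^1$ norm is written $\|\cdot\|$. We set $\theta_af:=f(a+\cdot)$, and $\overline f:=f/\|f\|$ for nonzero $f\ge0$. The triangle inequality gives
\begin{equation}\label{eq:norm}
\|g\|\,\|\overline f-\overline g\|\le2\|f-g\|.
\end{equation}
We write $[x]:=\eps\lfloor x/\eps\rfloor$, with $[x]:=x$ if $\eps=0$. A law on $\eps\Z$ is identified with the corresponding density, constant on each cell $[\eps k,\eps k+\eps)$. We assume $\eps\le\eps_0:=\gamma_0/\sigma^2$. The constants $c,C$ may change from line to line.

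\section{Bayes formula and the stochastic heat equation}\label{sec:bayes}

\subsection{The rescaled model}

Unless stated otherwise, time is now measured in units of $\tau$. Let $X_t:=\eps\xb_{\tau t}$, and let $\Pb_\mu$ be the law of this process when started from a law $\mu$ on $\eps\Z$. We shall restart the model at arbitrary times, so we allow the discrete clock to have a phase $a$, namely $N_t=\lceil t+a\rceil-\lceil a\rceil$. All bounds and limits below are uniform in the phase, which is left out of the notation.

The steps are bounded and centred, and $\tau\eps^2\sigma^2=1$. Hence $\E e^{\lambda(X_T-X_0)}\le e^{C\lambda^2T}$ for $|\lambda|\le1$ and $T\ge1$. Doob's inequality gives
\begin{equation}\label{eq:doob}
\P\Big(\sup_{u\le T}|X_u-X_0|\ge r\Big)\le Ce^{-c\min(r,\,r^2/T)},\qquad T\ge1,\ r\ge0 .
\end{equation}

For a path $\omega$ in $\eps\Z$, let $\phi_\omega(u,x):=\eps^{-1}\one_{\{[x]=\omega_u\}}$. Let $Y$ be the sum of $\phi_X$ and an independent space-time white noise. Since $\tau\eps=1/\gamma$, the processes
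\[
\sqrt{\tau/\eps}\;Y\big([0,t/\tau]\times[\eps k,\eps k+\eps)\big)
\]
satisfy \eqref{eq:obs}. The component of $Y$ with zero mean on each cell is independent of these processes and of $X$. We may therefore take $Y$ as the observation.

Let $\Q$ be the law under which $Y$ is a white noise. Define
\[
\Ec_t(\omega):=\exp\Big(Y(\one_{[0,t]}\phi_\omega)-\frac t{2\eps}\Big),\qquad
K^\eps_t(y,x):=\eps^{-1}\Eb_{[y]}\big[\Ec_t(\omega)\one_{\{\omega_t=[x]\}}\big].
\]
Suppose that $X_0$ has law $\mu$. By the Cameron--Martin and Bayes formulas, the observation up to time $t$ has density $Z_t:=\Eb_\mu\Ec_t$ with respect to $\Q$, and the posterior of the path is $Z_t^{-1}\Ec_t\,d\Pb_\mu$. In particular $(Y,X_0,X_t)$ has law
\begin{equation}\label{eq:joint}
\Q(dY)\,\mu(dy)\,K^\eps_t(y,x)\,dx ,
\end{equation}
and the filter is $\Pi_t:=\overline{\mu K^\eps_t}$. Given the observation up to time $s$, the pair $(X,Y)$ after time $s$ is again the same model, with initial law $\Pi_s$.

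Let $p^\eps_{s,t}(y,x):=\eps^{-1}\P(X_t=[x]\,|\,X_s=[y])$. Expanding $\Ec_t$ in Wiener chaos gives
\begin{equation}\label{eq:chaos}
K^\eps_t(y,x)=\sum_{n\ge0}\ \int_{0<t_1<\dots<t_n<t}\int_{\R^n}\ \prod_{i=0}^np^\eps_{t_i,t_{i+1}}(x_i,x_{i+1})\ \prod_{i=1}^nY(dt_i\,dx_i),
\end{equation}
where $(t_0,x_0)=(0,y)$ and $(t_{n+1},x_{n+1})=(t,x)$.

\subsection{The continuum model}

For $\eps=0$, let $p^0$ be the heat kernel and define $K^0_t$ by \eqref{eq:chaos}. This is the Green's function of the stochastic heat equation. The series shows that translating $Y$ in space translates both arguments of $K^0_t$. By time reversal, it also shows that the fields $K^0_t(y,x)$ and $K^0_t(x,y)$ have the same law under $\Q$. We use three known results.
\begin{itemize}
\item[(K1)] The field $K^0_t$ is continuous and strictly positive. If $w$ is a positive continuous function of at most exponential growth, then $wK^0_t(x):=\int w(y)K^0_t(y,x)\,dy$ is continuous. For fixed $t>0$ and $r\in\R$, the moments $\E_\Q\big[(K^0_t(y,x)/p^0_{0,t}(y,x))^r\big]$ are bounded in $x,y$. See \cite{AJRS,MF}.
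\item[(K2)] Let $w(x)=e^{B(x)+ax}$, with $a\in\R$ and $B$ independent of $Y$. Under $\Q$, the function $u=wK^0_t$ is such that $u/u(0)$ has the law of $w$. See \cite{BG,GQ}.
\item[(K3)] For $p>0$, $\lim_{t\to\infty}t^{-1}\log\E\,U_t(0)^p=(p^3-p)/24$. See \cite[Theorem 1.1]{GL}. This is needed only for Corollary~\ref{cor:overlap}.
\end{itemize}

In the continuum model, $X$ is a standard Brownian motion and $Y$ is the sum of $\delta_{X_u}(dx)\,du$ and a white noise. Formula \eqref{eq:joint} remains true; compare \cite{QRV}. Indeed, for a test function $h$ on $[0,t]\times\R$, the series \eqref{eq:chaos} gives
\[
\E_\Q\big[e^{Y(h)-\|h\|_2^2/2}K^0_t(y,x)\big]\,dx=\E\big[e^{\int_0^th(u,X_u)du};\,X_t\in dx\,\big|\,X_0=y\big].
\]
The right side equals $\E[e^{Y(h)-\|h\|_2^2/2};X_t\in dx\,|\,X_0=y]$, and these Laplace transforms determine the joint law.

\begin{lemma}\label{lem:kernel}
Fix $t>0$ and $y\in\R$. As $\eps\to0$,
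\[
\E_\Q\|K^\eps_t(y,\cdot)-K^0_t(y,\cdot)\|\to0 .
\]
Moreover $\|K^\eps_t(y,\cdot)\|$ has mean one and is bounded in $L^2(\Q)$ uniformly in $\eps$.
\end{lemma}

This is a version of the convergence in \cite{AKQ,CSZ}. A proof is given in Appendix~\ref{app:kernel}.

\section{Reduction to a finite time window}\label{sec:window}

\subsection{Informal discussion}

If the filter has lost the particle, then the true path and a replica have avoided each other for a long time. Two such paths read disjoint parts of the noise. Their joint likelihood therefore has mean one under $\Q$, just like that of a single path. In dimension one, fractional moments of such partition functions decay exponentially. We adapt Lacoin's proof of this decay \cite{Lac}, by coarse graining and change of measure, to pairs of paths.

\subsection{Formal statements}

\begin{proposition}\label{prop:meet}
Let $0<\eps\le\eps_0$, let $X_0$ have law $\mu$, and let $X'$ be a replica given the observation up to time $t$. Then
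\[
\P\big(X_u\ne X'_u\text{ for all }u\in[0,t]\big)\le C(1+\Var\mu)\,e^{-ct}.
\]
\end{proposition}

\begin{proof}
{\bf Step 1: A square root bound.} Let $A_t$ be the set of pairs of paths that do not meet on $[0,t]$. For a finite measure $m$ on $(\eps\Z)^2$, define the random measure
\[
m_t:=\int m(dy,dy')\ \Eb_y\otimes\Eb_{y'}\big[\Ec_t(\omega)\Ec_t(\omega')\one_{A_t}\,;\,(\omega_t,\omega'_t)\in\cdot\,\big],
\]
and let $|m_t|$ be its mass. If $m=\mu\otimes\mu$, then $|m_t|\le Z_t^2$. Therefore
\begin{equation}\label{eq:sqrt}
\P\big((X,X')\in A_t\big)=\E_\Q\big[|m_t|/Z_t\big]\le\E_\Q\sqrt{|m_t|}.
\end{equation}
On $A_t$ the functions $\phi_\omega$ and $\phi_{\omega'}$ have disjoint supports up to time $t$. So $\Ec_t(\omega)\Ec_t(\omega')$ is the Cameron--Martin density of the shift by $\phi_\omega+\phi_{\omega'}$. In particular it has mean one, and $|m_t|$ is a $\Q$-supermartingale.

\medskip
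{\bf Step 2: One block.} Let $T\ge\max(1,\eps_0^2)$ and $I_j:=[j\sqrt T,(j+1)\sqrt T)$. Put
\[
\Nc(m):=\sum_{j,k\in\Z}\sqrt{m(I_j\times I_k)} .
\]
We claim that $T$ can be chosen independently of $\eps$ so that
\begin{equation}\label{eq:block}
\E_\Q\,\Nc(m_T)\le\tfrac12\,\Nc(m)\qquad\text{for all }m .
\end{equation}
The map $m\mapsto m_T$ is linear, and $\Nc$ is subadditive and homogeneous of degree $\frac12$. We may thus assume that $m$ is a probability measure on one square $I_j\times I_k$.

Consider a square $I_{j'}\times I_{k'}$ and let $d=\max(|j-j'|,|k-k'|)$. Step 1 and \eqref{eq:doob} give $\E_\Q\,m_T(I_{j'}\times I_{k'})\le Ce^{-cd}$, with constants independent of $T$. By Jensen's inequality there is an integer $R$, independent of $T$, such that the squares with $d>R$ contribute at most $\frac14$. Hence
\begin{equation}\label{eq:near}
\E_\Q\,\Nc(m_T)\le\tfrac14+(2R+1)^2\,\E_\Q\sqrt{|m_T|}.
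\end{equation}

For $b\ge1$, let $J$ be the interval of length $(2b+3)\sqrt T$ with the same centre as $I_j$. The variable $G:=Y([0,T]\times J)/\sqrt{T|J|}$ is standard Gaussian under $\Q$. For $(\omega,\omega')\in A_T$,
\[
\E_\Q\big[e^{-G}\Ec_T(\omega)\Ec_T(\omega')\big]
=\exp\Big(\frac12-\frac1{\sqrt{T|J|}}\int_{[0,T]\times J}(\phi_\omega+\phi_{\omega'})\Big).
\]
The integral is nonnegative. It is at least $T$ when $\omega$ stays within $b\sqrt T$ of its starting point. The Cauchy--Schwarz inequality and \eqref{eq:doob} now give
\[
\Big(\E_\Q\sqrt{|m_T|}\Big)^2\le\E_\Q[e^G]\;\E_\Q\big[e^{-G}|m_T|\big]
\le e\Big(e^{-T^{1/4}/\sqrt{2b+3}}+Ce^{-cb}\Big).
\]
Choose first $b$ and then $T$ so large that the last term of \eqref{eq:near} is at most $\frac14$. This proves \eqref{eq:block}.

\medskip
{\bf Step 3: Iteration.} Take $m=\mu\otimes\mu$ and $n=\lfloor t/T\rfloor$. The walks are Markov and the noises of different blocks are independent under $\Q$. So \eqref{eq:block} can be iterated, and
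\[
\E_\Q\sqrt{|m_t|}\le\E_\Q\sqrt{|m_{nT}|}\le\E_\Q\,\Nc(m_{nT})\le2^{-n}\Big(\sum_j\sqrt{\mu(I_j)}\Big)^2 .
\]
Let $I_{j_0}$ contain the mean of $\mu$. By Cauchy--Schwarz with the weights $1+(j-j_0)^2$, the last square is at most $C(1+\Var\mu)$. We conclude with \eqref{eq:sqrt}.
\end{proof}

For $\eps\ge0$, consider the posterior law of $(X_0,X_t)$ given the observation up to time $t$. Let $\Delta^\eps(\mu,t)$ be its expected $L^1$ distance to the product of its marginals. This number is the expected $L^1$ change in the posterior of $X_t$ when $X_0$ is revealed. It is equally the expected $L^1$ change in the posterior of $X_0$ when $X_t$ is revealed.

\begin{proposition}\label{prop:forget}
For $0\le\eps\le\eps_0$, we have $\Delta^\eps(\mu,t)\le C(1+\Var\mu)e^{-ct}$.
\end{proposition}

\begin{proof}
Let $\eps>0$. Exchanging two paths after their first meeting preserves $\Pb_\mu\otimes\Pb_\mu$, by the strong Markov property. It also preserves $\Ec_t(\omega)\Ec_t(\omega')$. Hence, given $Y$, the laws of $(X_0,X_t)$ and $(X_0,X'_t)$ agree on the event that the paths meet. The law of the second pair is the product of the marginals of the first. Thus $\Delta^\eps(\mu,t)\le2\,\P((X,X')\in A_t)$, and Proposition~\ref{prop:meet} applies.

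Now let $\mu$ be a law on $\R$ with finite variance, and let $\mu^\eps$ be its image under $[\,\cdot\,]$. View $q=K^\eps_t$ as an element of $L^1(\mu\otimes dx)$, with marginals $q_1$ and $q_2$. By \eqref{eq:joint},
\[
\Delta^\eps(\mu^\eps,t)=\E_\Q\|q-q_1\otimes\overline{q_2}\| .
\]
By \eqref{eq:norm}, the norm on the right is a $4$-Lipschitz function of $q$. Lemma~\ref{lem:kernel} and dominated convergence in $y$ give $\Delta^\eps(\mu^\eps,t)\to\Delta^0(\mu,t)$. Since $\Var\mu^\eps\to\Var\mu$, the bound holds for $\eps=0$.
\end{proof}

\subsection{Proof of the uniform bounds}

We prove \eqref{eq:tails} and \eqref{eq:memory}. Let $\eps>0$ and $X_0=0$. The quantity $V_t:=\sup_{s\le t}\E\Var\Pi_s$ is finite, being at most $\E X_t^2$.

Let $X'$ be a replica given the observation up to time $t$. Take $r\ge1$ and $s=\max(t-r,0)$. If $s=0$, the paths meet at time $s$. Otherwise, apply Proposition~\ref{prop:meet} from time $s$, with initial law $\Pi_s$. In both cases, the paths fail to meet on $[s,t]$ with probability at most $C(1+V_t)e^{-cr}$.

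If they meet on $[s,t]$ and each stays within $r/4$ of its position at time $s$, then $|X_t-X'_t|\le r$. Both $X$ and $X'$ have law $\Pb_0$, so \eqref{eq:doob} yields
\begin{equation}\label{eq:boot}
\P(|X_t-X'_t|>r)\le C(1+V_t)e^{-cr},\qquad r\ge1 .
\end{equation}
Integrating the minimum of this bound and $1$ against $2r\,dr$, we get
\[
2\,\E\Var\Pi_t=\E(X_t-X'_t)^2\le C\log^2(2+V_t).
\]
The same holds at all earlier times, so $V_t\le C\log^2(2+V_t)$. As $V_t$ is finite, this forces
\begin{equation}\label{eq:V}
\sup_{t\ge0}\E\Var\Pi_t\le C .
\end{equation}
Proposition~\ref{prop:forget}, applied with the filter as initial law, now gives \eqref{eq:memory}.

By \eqref{eq:boot} and \eqref{eq:V}, $\E e^{2c|X_t-X'_t|}\le C$ for some $c>0$. Let $\hat X_t$ be the conditional mean of $X_t$ given the observation up to time $t$. Jensen's inequality gives $\E e^{2c|X_t-\hat X_t|}\le C$. If $X''$ is a replica given any longer observation, then $X''_t-\hat X_t$ has the law of $X_t-\hat X_t$. By Cauchy--Schwarz, $\E e^{c|X_t-X''_t|}\le C$. This is \eqref{eq:tails}. \qed

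\section{The stationary posterior}\label{sec:stationary}

In this section $\eps=0$. Let $w(x):=e^{B(x)-|x|/2}$, so that $\rho=\overline w$. Under $\Q$ we take $B$ independent of $Y$.

\subsection{A size-biased invariance}

The next identity is related to the moment identity of Rains \cite{Rai}, which was proved by a change of boundary parameters in \cite{EJS}. It also resembles the product shock measures of \cite{BS}. We derive it from (K2) by adding a second corner to the wedge, far from the first.

\begin{proposition}\label{prop:bias}
Fix $t>0$ and let $u=wK^0_t$. For every measurable $F\ge0$ on $C(\R)$,
\[
\E_\Q\big[u(0)\,F\big(u/u(0)\big)\big]=\E F(w).
\]
\end{proposition}

\begin{proof}
Since $\E w(y)=1$ for all $y$, we have $\E_\Q u(0)=1$. Both sides thus define probability measures. It suffices to treat a bounded continuous $F$ depending on finitely many coordinates.

\medskip
{\bf Step 1: Two corners.} For $R\ge0$, put
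\[
w_R(x):=\exp\Big(B(x)+\max\big(-\tfrac{|x|}2,\,-R-\tfrac x2\big)\Big),\qquad u_R:=w_RK^0_t .
\]
The drift of $\log w_R$ is $\frac12$ on $[-R,0]$ and $-\frac12$ elsewhere. In particular $w_0(x)=e^{B(x)-x/2}$. By the Cameron--Martin formula, the law of $w_R$ has density $e^{-B(-R)-R/2}=1/w_0(-R)$ with respect to that of $w_0$. We use this fact, then (K2), then this fact again:
\begin{equation}\label{eq:two}
\begin{split}
\E_\Q\Big[u_R(0)F\Big(\frac{u_R}{u_R(0)}\Big)\cdot\frac{w_R(-R)}{u_R(-R)}\Big]
&=\E_\Q\Big[\frac{u_0(0)}{u_0(-R)}F\Big(\frac{u_0}{u_0(0)}\Big)\Big]\\
&=\E\Big[\frac{F(w_0)}{w_0(-R)}\Big]=\E F(w_R).
\end{split}
\end{equation}
For large $R$ the right side equals $\E F(w)$, because $w_R=w$ on $[-R,\infty)$.

\medskip
{\bf Step 2: Limits of the two factors.} We have $0\le w_R(y)-w(y)\le\one_{\{y<-R\}}e^{B(y)+|y|/2}$. By (K1) and Minkowski's inequality, with a constant depending on $t$,
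\[
\|u_R(x)-u(x)\|_{L^2(\Q)}\le C\int_{-\infty}^{-R}e^{3|y|/2}p^0_{0,t}(y,x)\,dy\xrightarrow[R\to\infty]{}0 .
\]
In the same way $u(0)\in L^2(\Q)$. So the first factor on the left of \eqref{eq:two} converges in $L^2$ to $A:=u(0)F(u/u(0))$.

Let $\Theta_R$ be the translation by $-R$ of $Y$ and of the increments of $B$. The second factor equals $H_R\circ\Theta_R$, where
\[
H_R:=\Big(\int\exp\Big(B(y)+\min\big(\tfrac{|y|}2,\,R-\tfrac y2\big)\Big)K^0_t(y,0)\,dy\Big)^{-1}.
\]
The variables $H_R$ decrease with $R$. Jensen's inequality gives
\[
H_1^2\le\int_0^1e^{-2B(y)}K^0_t(y,0)^{-2}\,dy,
\]
which is integrable by (K1). Hence $H_R$ converges in $L^2$ to some $H$.

\medskip
{\bf Step 3: Decoupling.} Translations of a white noise preserve its law and are mixing. The left side of \eqref{eq:two} is therefore
\[
\E_\Q[A\cdot H\circ\Theta_R]+o(1)\xrightarrow[R\to\infty]{}\E_\Q[A]\;\E_\Q[H].
\]
Thus $\E_\Q[A]\,\E_\Q[H]=\E F(w)$. The variable $H$ does not depend on $F$, and the choice $F=1$ gives $\E_\Q[H]=1$.
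\end{proof}

\subsection{The continuum filter}

\begin{thm}\label{thm:continuum}
Consider the continuum model.
\begin{enumerate}
\item Draw $\rho$, reveal it to the observer, and draw $X_0$ from $\rho$. Then $\theta_{X_t}\Pi_t$ has the law of $\rho$ for every $t\ge0$.
\item For every initial law $\mu$ with finite variance and every bounded $1$-Lipschitz $F$ on $L^1(\R)$,
\[
\big|\E F(\theta_{X_t}\Pi_t)-\E F(\rho)\big|\le C(1+\Var\mu)e^{-ct},\qquad t>0 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Biasing the law of $B$ by $w(x)$ moves the corner of the wedge from $0$ to $x$, by the Cameron--Martin formula. So if $\Psi(w,Y)\ge0$ is homogeneous of degree one in $w$, then
\[
\E_\Q\Psi(\theta_xw,\theta_xY)=\E_\Q\big[w(x)\,\Psi\big(\theta_xw/w(x),\theta_xY\big)\big]=\E_\Q\Psi(w,Y).
\]
Let $F\ge0$ and $u=wK^0_t$, with $u=w$ if $t=0$. We take $\Psi(w,Y)=\overline w(-x)\,u(0)F(\overline u)$. As $w(0)=1$, we obtain
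\[
\E_\Q\Big[\frac{u(x)}{\|w\|}F(\theta_x\overline u)\Big]=\E_\Q\big[\rho(-x)\,u(0)F(\overline u)\big].
\]
Integrate over $x$. By \eqref{eq:joint}, the left side becomes $\E F(\theta_{X_t}\Pi_t)$. The right side becomes $\E_\Q[u(0)F(\overline u)]$, which is $\E F(\rho)$ by Proposition~\ref{prop:bias}. This proves the first point.

Let $g_t$ denote $\theta_{X_t}\Pi_t$ for the initial law $\delta_0$. If $X_0$ is revealed, the recentred filter has the law of $g_t$, whatever the initial law. Hence $|\E F(\theta_{X_t}\Pi_t)-\E F(g_t)|\le\Delta^0(\mu,t)$. By the first point, we also have $|\E F(\rho)-\E F(g_t)|\le\E\Delta^0(\rho,t)$. Now apply Proposition~\ref{prop:forget} and the bound $\E\Var\rho<\infty$ from Appendix~\ref{app:constants}.
\end{proof}

At $t=0$, the first point reads $\E\int\rho(y)F(\theta_y\rho)\,dy=\E F(\rho)$. Take $F(f)=\int x^2f(x)\,dx$ and then $F(f)=f(0)$. With the values recalled in Appendix~\ref{app:constants}, we find
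\begin{equation}\label{eq:constants}
\frac12\,\E\int x^2\rho(x)\,dx=\E\Var\rho=16\zeta(3),\qquad \E\int\rho(x)^2dx=\E\rho(0)=\frac16 .
\end{equation}

\section{Proof of Main Theorem: the weak signal limit}\label{sec:proof}

In rescaled units, we consider a sequence with $\eps\to0$ and $t\to\infty$, and the delay is $\ell=\delta/\tau$. Let $F$ be a bounded $1$-Lipschitz function on $L^1(\R)$. If $f$ is the recentred posterior, then
\begin{equation}\label{eq:mmse}
\eps^2\mmse=\frac12\,\E\int[x]^2f(x)\,dx .
\end{equation}
By \eqref{eq:tails}, $\E\int e^{c|x|}f(x)\,dx\le C$. So convergence in law of $f$ in $L^1$ allows us to pass to the limit in \eqref{eq:mmse}. In view of \eqref{eq:constants}, it remains to identify the limit laws.

\subsection{Filtering}

Fix $L>0$ and reveal $X_{t-L}$. By Proposition~\ref{prop:forget} and \eqref{eq:V}, the filter changes by at most $Ce^{-cL}$ in expected $L^1$ norm. By translation invariance and \eqref{eq:joint},
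\[
\Big|\E F(\theta_{X_t}\Pi_t)-\E_\Q\int K^\eps_L(0,x)\,F\Big(\theta_{[x]}\overline{K^\eps_L(0,\cdot)}\Big)dx\Big|\le Ce^{-cL}.
\]
By \eqref{eq:norm}, replacing $K^\eps_L$ by $K^0_L$ changes the second term by at most
\[
(\|F\|_\infty+2)\,\E_\Q\|K^\eps_L(0,\cdot)-K^0_L(0,\cdot)\|,
\]
which tends to $0$. Translations are continuous in $L^1$, so we may then replace $[x]$ by $x$. The second term thus converges to $\E F(g_L)$. Letting $L\to\infty$ and using Theorem~\ref{thm:continuum}, we conclude that $\theta_{X_t}\Pi_t\to\rho$ in law.

\subsection{Crossover}

Write $f^\eps:=\theta_{X_t}\Pi_t$. The future of $(X,Y)$ after time $t$, seen from $X_t$, is independent of $f^\eps$. It has the law of the model started from $0$.

Fix $L>0$. Let $P_L$ be the posterior of $X_t$ given the observation up to time $t+L$. Let $P^*_L$ be the posterior when $X_{t+L}$ is also revealed. Put $k^\eps(x):=\int K^\eps_L(x,z)\,dz$. By \eqref{eq:joint},
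\begin{align}
\E F(\theta_{X_t}P_L)&=\E_\Q\Big[k^\eps(0)\,F\big(\overline{f^\eps k^\eps}\big)\Big],\label{eq:free}\\
\E F(\theta_{X_t}P^*_L)&=\E_\Q\int K^\eps_L(0,z)\,F\Big(\overline{f^\eps(\cdot)K^\eps_L(\cdot,z)}\Big)dz .\label{eq:pinned}
\end{align}
On the right, the products are pointwise, and $f^\eps$ keeps its law and is independent of $Y$. By Skorokhod's representation we may assume that $f^\eps\to\rho$ almost surely in $L^1$. Lemma~\ref{lem:kernel} and dominated convergence give
\begin{multline}\label{eq:product}
\E_\Q\iint\big|f^\eps(x)K^\eps_L(x,z)-\rho(x)K^0_L(x,z)\big|\,dx\,dz\\
\le\E\|f^\eps-\rho\|+\int\E\rho(x)\;\E_\Q\|K^\eps_L(x,\cdot)-K^0_L(x,\cdot)\|\,dx\longrightarrow0 .
\end{multline}
In particular $f^\eps k^\eps\to\rho k^0$ in probability in $L^1(\R)$, and the limit is nonzero. Also $k^\eps(0)\to k^0(0)$ in $L^1(\Q)$. By the symmetry of $K^0_L$, the field $k^0$ has the law of $U_L$. So \eqref{eq:free} converges to $\E[U_L(0)F(\overline{\rho U_L})]$. With $L=\ell$ and \eqref{eq:mmse}, this gives the limit $M(\ell)$.

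\subsection{Smoothing}

Now $\ell\to\infty$, and $L$ is fixed at first.

\medskip
{\bf Step 1: Pinning the future.} Let $\ell\ge L$. By the Markov property, $P^*_L$ is also the posterior of $X_t$ given $X_{t+L}$ and the observation up to time $t+\ell$. Hence $P_\ell-P_L$ is a conditional expectation of $P^*_L-P_L$. By Proposition~\ref{prop:forget} and \eqref{eq:V},
\begin{equation}\label{eq:pin}
\E\|P_\ell-P^*_L\|\le2\,\E\|P^*_L-P_L\|=2\,\E\Delta^\eps(\Pi_t,L)\le Ce^{-cL}.
\end{equation}

\medskip
{\bf Step 2: The limit $\eps\to0$.} The weight $K^\eps_L(0,z)$ in \eqref{eq:pinned} converges in $L^1(\Q\otimes dz)$. By \eqref{eq:product}, the argument of $F$ converges in probability under $K^0_L(0,z)\,d\Q\,dz$. So \eqref{eq:pinned} converges to
\[
\E_\Q\int K^0_L(0,z)\,F\Big(\overline{\rho(\cdot)K^0_L(\cdot,z)}\Big)dz .
\]
For fixed $z$, the field $x\mapsto K^0_L(x,z)$ has the law of $x\mapsto K^0_L(0,x-z)$. After the change of variable $z\mapsto-z$, the limit is therefore $\E F(\overline{\rho g_L})$, with $g_L$ independent of $\rho$.

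\medskip
{\bf Step 3: The limit $L\to\infty$.} By Theorem~\ref{thm:continuum}, $g_L$ converges in law to an independent copy $\rho'$ of $\rho$. As $\rho$ is almost surely bounded, $\E F(\overline{\rho g_L})\to\E F(\overline{\rho\rho'})$. Together with \eqref{eq:pin}, this shows that $\theta_{X_t}P_\ell\to\overline{\rho\rho'}$ in law.

Finally, if $B'$ is an independent copy of $B$, the process $B(x)+B'(x)-|x|$ has the law of $B(2x)-|2x|/2$. So $\overline{\rho\rho'}$ has the law of $2\rho(2\,\cdot)$. The proof of Theorem~\ref{thm:main} is complete. \qed

\subsection{Proof of Corollary~\ref{cor:overlap}}

We return to the original time units. The mutual information between the path and the observation on $[0,t]$ is $\gamma t/2-D_\gamma(t)$. Its derivative in $\gamma$ is half the mean square error in estimating the signal $\one_{\{\xb_s=k\}}$, summed over $k$ and integrated over $s$ \cite{GSV,Zak}. That error equals $t(1-O_\gamma(t))$ and is nonincreasing in $\gamma$. Hence
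\begin{equation}\label{eq:immse}
D_\gamma(t)=\frac t2\int_0^\gamma O_{\gamma'}(t)\,d\gamma',\qquad\text{and $O_\gamma(t)$ is nondecreasing in $\gamma$.}
\end{equation}

{\bf Lower bounds.} We have $\P(\xb_s=\xb'_s)=\eps\,\E\int(f^{t-s}_s)^2$, and $f\mapsto\int f^2$ is lower semicontinuous on $L^1$. Apply the smoothing limit at $s=ut$ for each $u\in(0,1)$. Fatou's lemma and \eqref{eq:constants} give
\[
\liminf\eps^{-1}O_\gamma(t)\ge\E\int4\rho(2x)^2dx=\frac13 .
\]
The same applies with $v\gamma$ in place of $\gamma$, for each $v\in(0,1)$. By \eqref{eq:immse} and Fatou's lemma again, $\liminf\tau D_\gamma(t)/t\ge\frac1{12}$.

\medskip
{\bf Upper bounds.} Cover $[0,t]$ by $\lceil t/(L\tau)\rceil$ blocks of length $L\tau$. Given the past, the law of the observation on a block is a mixture over the starting point. By the chain rule and the convexity of relative entropy, each block contributes at most $\E_\Q[k^\eps(0)\log k^\eps(0)]$ to $D_\gamma(t)$. By Lemma~\ref{lem:kernel}, this quantity converges to $\E[U_L(0)\log U_L(0)]$. Jensen's inequality then gives, for $p>1$,
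\[
\limsup\frac{\tau D_\gamma(t)}t\le\frac{\log\E\,U_L(0)^p}{(p-1)L}.
\]
Let $L\to\infty$ using (K3), and then $p\to1$. The bound tends to $\frac1{12}$, which proves the claim on $D_\gamma$. For $\eta>0$, \eqref{eq:immse} now gives
\[
O_\gamma(t)\le\frac{2\big(D_{(1+\eta)\gamma}(t)-D_\gamma(t)\big)}{\eta\gamma t}\sim\Big(1+\frac\eta2\Big)\frac\eps3 .
\]
Letting $\eta\to0$ finishes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:mismatch}}

Times are integers, in the original units, and constants may depend on $\gamma$. Fix $\xb$ and the noise. The probability that $\xb'$ meets $\xb$ for the last time at $s<t$ is at most the probability that it avoids $\xb$ at times $s+1,\dots,t$, given $\xb'_s=\xb_s$.

The latter is a ratio of two partition functions over paths started at $(s,\xb_s)$. The numerator involves only paths that avoid $\xb$, so it does not depend on $\alpha$. The denominator is nondecreasing in $\alpha$. The ratio is thus at most its value at $\alpha=\sqrt\gamma$.

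The expectation of that value is the probability, for the optimal observer, that the path and a replica avoid each other at times $1,\dots,t-s$. The filter at time $1$ has bounded support, so Proposition~\ref{prop:meet} bounds this probability by $Ce^{-c(t-s)}$. If the last meeting is at $s$, then $|\xb_t-\xb'_t|\le C(t-s)$, because the steps are bounded. Both paths start at $0$, and therefore
\[
\E(\xb_t-\xb'_t)^2\le C\sum_{n\ge1}n^2e^{-cn}<\infty .
\]
The last claim follows from $\E\xb_t^2=\sigma^2t$. \qed

\appendix

\section{Convergence of the kernels}\label{app:kernel}

We prove Lemma~\ref{lem:kernel}. By the local limit theorem, $p^\eps_{s,t}\to p^0_{s,t}$ pointwise for $s<t$, and $\max_k\P(S_n=k)\le C(n+1)^{-1/2}$. For both clocks, the latter bound gives $p^\eps_{s,t}\le C(t-s)^{-1/2}$.

Fix $n$ and the times $t_i$ in \eqref{eq:chaos}. The product $\kappa^\eps_n$ of the transition kernels is a probability density in $(x_1,\dots,x_n,x)$. It converges pointwise to $\kappa^0_n$, hence in $L^1$ by Scheff\'e's lemma. It is bounded by $\prod_{i=0}^nC(t_{i+1}-t_i)^{-1/2}$. The It\^o isometry gives
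\[
\E_\Q\int\big(K^\eps_t-K^0_t\big)^2(y,x)\,dx\le\sum_{n\ge0}\int_{0<t_1<\dots<t_n<t}\|\kappa^\eps_n-\kappa^0_n\|\prod_{i=0}^n\frac C{\sqrt{t_{i+1}-t_i}}\;dt_1\cdots dt_n .
\]
The integral of the product alone is $(C\sqrt\pi)^{n+1}t^{(n-1)/2}/\Gamma(\frac{n+1}2)$, which is summable in $n$. So the right side tends to $0$ by dominated convergence.

For every $\eps\ge0$, $K^\eps_t(y,\cdot)$ is a probability density with respect to $\Q\otimes dx$. Scheff\'e's lemma therefore turns this $L^2$ convergence into $L^1$ convergence. Finally, integrating \eqref{eq:chaos} over $x$ removes the last kernel, and the same estimate bounds $\E_\Q\|K^\eps_t(y,\cdot)\|^2$. \qed

\section{Two classical constants}\label{app:constants}

We recall why $\E\rho(0)=\frac16$ and $\E\Var\rho=16\zeta(3)$. The second value is due to Rubin and Song \cite{RS}, and we follow the method of \cite{NK}.

Let $G_\nu$ be a gamma variable of shape $\nu>0$. Dufresne's identity \cite{Duf} states that $\int_0^\infty e^{B(x)-\nu x/2}dx$ has the law of $2/G_\nu$. So for $|a|<\frac12$,
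\[
\int_\R e^{ax}w(x)\,dx\ \overset{\rm law}{=}\ \frac{2\,(G_{1-2a}+G'_{1+2a})}{G_{1-2a}\,G'_{1+2a}},
\]
with independent gamma variables. At $a=0$, this shows that $\rho(0)$ has the law of $\frac12G_2V(1-V)$, with $V$ uniform on $[0,1]$ and independent of $G_2$. Hence $\E\rho(0)=\frac16$.

With $\psi=\Gamma'/\Gamma$, the same identity gives
\[
\E\log\int e^{ax}\rho(x)\,dx=2\psi(1)-\psi(1-2a)-\psi(1+2a).
\]
Differentiating twice at $a=0$ yields $\E\Var\rho=-8\psi''(1)=16\zeta(3)$.

It remains to justify differentiation under the expectation. The second derivative of the logarithm is at most $\int x^2e^{2|ax|}\rho(x)\,dx$, so it suffices to show that $\E\rho(x)$ decays exponentially. For $x\ge0$, let $A=\int_{-1}^0w$ and $A'=w(x)^{-1}\int_x^{x+1}w$. Then $\|w\|\ge2\sqrt{w(x)AA'}$. The variables $w(x)$, $A$, $A'$ are independent. The last two have a law that does not depend on $x$ and has negative moments of all orders. Therefore $\E\rho(x)\le C\,\E\sqrt{w(x)}=Ce^{-x/8}$. The case $x\le0$ is symmetric.

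\begin{thebibliography}{GGLD26}

\bibitem[AJRS22]{AJRS} T. Alberts, C. Janjigian, F. Rassoul-Agha and T. Sepp\"al\"ainen. The Green's function of the parabolic Anderson model and the continuum directed polymer. arXiv:2208.11255, 2022.

\bibitem[AKQ14]{AKQ} T. Alberts, K. Khanin and J. Quastel. The intermediate disorder regime for directed polymers in dimension $1+1$. \emph{Ann. Probab.} 42:1212--1256, 2014.

\bibitem[BG97]{BG} L. Bertini and G. Giacomin. Stochastic Burgers and KPZ equations from particle systems. \emph{Comm. Math. Phys.} 183:571--607, 1997.

\bibitem[BS02]{BS} V. Belitsky and G. M. Sch\"utz. Diffusion and scattering of shocks in the partially asymmetric simple exclusion process. \emph{Electron. J. Probab.} 7, 2002.

\bibitem[Chi06]{Chi} P. Chigansky. On filtering of Markov chains in strong noise. \emph{IEEE Trans. Inform. Theory} 52:4267--4272, 2006.

\bibitem[CSY03]{CSY} F. Comets, T. Shiga and N. Yoshida. Directed polymers in a random environment: path localization and strong disorder. \emph{Bernoulli} 9:705--723, 2003.

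\bibitem[CSZ17]{CSZ} F. Caravenna, R. Sun and N. Zygouras. Polynomial chaos and scaling limits of disordered systems. \emph{J. Eur. Math. Soc.} 19:1--65, 2017.

\bibitem[Duf90]{Duf} D. Dufresne. The distribution of a perpetuity, with applications to risk theory and pension funding. \emph{Scand. Actuar. J.}, 39--79, 1990.

\bibitem[EJS20]{EJS} E. Emrah, C. Janjigian and T. Sepp\"al\"ainen. Right-tail moderate deviations in the exponential last-passage percolation. arXiv:2004.04285, 2020.

\bibitem[GGLD26]{GGLD} F. Gerbino, G. Giachetti, P. Le Doussal and A. De Luca. Bayesian monitoring of a diffusive particle in one dimension. arXiv:2609.28655, 2026.

\bibitem[GH22]{GH} S. Ganguly and M. Hegde. Sharp upper tail estimates and limit shapes for the KPZ equation via the tangent method. arXiv:2208.08922, 2022.

\bibitem[GL20]{GL} P. Ghosal and Y. Lin. Lyapunov exponents of the SHE for general initial data. arXiv:2007.06505, 2020.

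\bibitem[GQ24]{GQ} Y. Gu and J. Quastel. Integration by parts and invariant measure for KPZ. arXiv:2409.08465, 2024.

\bibitem[GSV05]{GSV} D. Guo, S. Shamai and S. Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51:1261--1282, 2005.

\bibitem[IH81]{IH} I. A. Ibragimov and R. Z. Has'minskii. \emph{Statistical Estimation: Asymptotic Theory}. Springer, 1981.

\bibitem[JM22]{JM} T. Jin and D. G. Martin. KPZ physics and phase transition in a classical single random walker under continuous measurement. arXiv:2204.00070, 2022.

\bibitem[KL24]{KL} S. W. P. Kim and A. Lamacraft. The planted directed polymer: inferring a random walk from noisy images. arXiv:2404.07263, 2024.

\bibitem[Lac10]{Lac} H. Lacoin. New bounds for the free energy of directed polymers in dimension $1+1$ and $1+2$. \emph{Comm. Math. Phys.} 294:471--503, 2010.

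\bibitem[LZ25]{LZ} Z. Liu and R. Zhang. An upper tail field of the KPZ fixed point. arXiv:2501.00932, 2025.

\bibitem[MF14]{MF} G. R. Moreno Flores. On the (strict) positivity of solutions of the stochastic heat equation. \emph{Ann. Probab.} 42:1635--1643, 2014.

\bibitem[MN26]{MN} E. McCulloch and A. Nahum. Bayesian tracking of a diffusing target in two and three dimensions. arXiv:2609.00144, 2026.

\bibitem[Nak19]{Nak} M. Nakashima. Free energy of directed polymers in random environment in $1+1$-dimension at high temperature. \emph{Electron. J. Probab.} 24, 2019.

\bibitem[NK13]{NK} A. Novikov and N. Kordzakhia. Pitman estimators: an asymptotic variance revisited. \emph{Theory Probab. Appl.} 57:521--529, 2013.

\bibitem[QRV22]{QRV} J. Quastel, A. Ram\'irez and B. Vir\'ag. KPZ fluctuations in the planar stochastic heat equation. arXiv:2210.13607, 2022.

\bibitem[Rai00]{Rai} E. M. Rains. A mean identity for longest increasing subsequence problems. arXiv:math/0004082, 2000.

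\bibitem[RS95]{RS} H. Rubin and K.-S. Song. Exact computation of the asymptotic efficiency of maximum likelihood estimators of a discontinuous signal in a Gaussian white noise. \emph{Ann. Statist.} 23:732--739, 1995.

\bibitem[Won64]{Won} W. M. Wonham. Some applications of stochastic differential equations to optimal nonlinear filtering. \emph{J. SIAM Ser. A Control} 2:347--369, 1964.

\bibitem[Zak05]{Zak} M. Zakai. On mutual information, likelihood ratios, and estimation error for the additive Gaussian channel. \emph{IEEE Trans. Inform. Theory} 51:3017--3024, 2005.

\end{thebibliography}

\end{document}
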